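\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\epsilon}
\newcommand{\Sig}{{\rm Sig}}

\title{Local Computation of $(2k-1)$-Spanners\\ Near the $\sqrt n$ Probe Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $n$-vertex graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges. We study Local Computation Algorithms (LCAs) that decide whether a given edge belongs to such a spanner. For general $k$ and maximum degree $\Delta$, Arviv, Chung, Levi and Pyne obtained stretch $O(k^2)$ and $\tO(n^{1+1/k})$ edges using $O(n^{2/3-(1.5-\alpha)/k}\Delta^2)$ probes, for any constant $\alpha>0$.

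We obtain stretch $2k-1$ and $\tO(n^{1+1/k})$ edges using $O(n^{1/2-2/k+\alpha}d^2)$ probes, where $d$ bounds the \emph{average} degree. The stretch is optimal under the girth conjecture, and the constant $1/2$ in the exponent cannot be lowered.

We also show that a polynomial dependence on the degree is necessary. For $n^{1/k+\Omega(1)}\le\Delta\le n^{(1+1/k)/3}$, spanners of this size require $\tilde\Omega(\sqrt{n^{1-1/k}\Delta})$ probes, even with polylogarithmic stretch.
\end{abstract}

\section{Introduction}
A subgraph $H$ of $G=(V,E)$ is a \emph{$t$-spanner} if the endpoints of every edge of $G$ are at distance at most $t$ in $H$. The number $t$ is the \emph{stretch}. The greedy algorithm achieves stretch $2k-1$ with $O(n^{1+1/k})$ edges~\cite{ADDJS}, which is best possible if Erd\H{o}s' girth conjecture holds. In the model of local computation~\cite{RTVX,ARVX}, the spanner is never written down. Its edges are instead recognized one at a time.

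\begin{definition}
An \emph{LCA for spanners} receives an edge of $G$, probes $G$, reads a random tape that is shared by all queries, and answers {\rm YES} or {\rm NO}. It keeps no state between queries. The subgraph it \emph{constructs} consists of the edges answered {\rm YES}. Its \emph{probe complexity} is the maximum number of probes for one query.
\end{definition}

Arviv, Chung, Levi and Pyne~\cite{ACLP} gave LCAs with stretch $2k-1$ and $\tO(n^{1+1/k})$ edges for $k=2,3$, using $\tO(n^{1/2})$ and $\tO(n^{2/3})$ probes respectively. For general $k$ their stretch is $O(k^2)$ and their probe complexity is $O(n^{2/3-(1.5-\alpha)/k}\Delta^2)$. We improve both parameters of this last result.

\subsection{Our Results}
Let $\alpha>0$ be any constant.
\begin{enumerate}
\item For every $k\ge2$, there is an LCA for $(2k-1)$-spanners with $\tO(n^{1+1/k})$ edges that makes $O(n^{1/2-2/k+\alpha}d^2)$ probes on graphs of average degree at most $d$ (Corollary~\ref{cor:main}). It uses no adjacency probes. For $k=3$ and $d\le n^{5/12-\alpha}$, it also improves on the $5$-spanner LCA of~\cite{ACLP}.
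\item More generally, for every $K\ge1$ and every graph with $m$ edges, $O(n^{1/2+\alpha}K^2)$ probes suffice for a $(2k-1)$-spanner with $m/K+\tO(n^{1+1/k})$ edges (Theorem~\ref{thm:main}).
\item For $K\le\Delta\le\sqrt n$, with $K$ at least a large constant, reducing a graph to $n\Delta/K$ edges with polylogarithmic stretch requires $\tilde\Omega(\min\{\sqrt{nK},\,n/\Delta\})$ probes (Theorem~\ref{thm:lb}).
\end{enumerate}

For example, fix $k\ge3$ and let $\Delta=n^{1/k+\beta}$ with $0<3\beta\le1-2/k$. The optimal exponent of $n$ in the probe complexity then lies between $1/2+\beta/2$ and $1/2+2\beta$. The two bounds meet as $\beta\to0$. We do not close the gap for fixed $\beta>0$, and the bound in the first item is not sublinear when $d\ge n^{1/4+1/k}$.

\subsection{Our algorithm and techniques}
Let $\rho\approx n^{1/k}$. We begin with a variant of the clustering of Baswana and Sen~\cite{BS} that has no sampled centers. Suppose that each remaining neighbor of $v$ reaches a \emph{cluster} of $\rho^{i-1}$ vertices within $i-1$ spanner edges. The vertex $v$ keeps about $\rho$ random remaining edges as \emph{references}. If a neighbor's cluster meets the cluster behind a reference, the edge to that neighbor has a detour of length at most $2i-1$ and is discarded. If this disposes of almost all remaining edges, $v$ repeats with the rest. Otherwise the clusters behind the references contain $\rho^i$ distinct vertices, which form a cluster for $v$. This cannot happen for $i=k$. Three ideas make the construction local.

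\paragraph{Signatures.} Clusters are never computed. We follow each branch of a cluster with probability $\rho^{-1/2}$, and so see about the square root of its size. A second moment argument shows that such samples detect a large overlap, whatever the structure of the graph.

\paragraph{Unverified edges.} Deciding whether a sampled edge is a reference is usually too expensive, so we follow sampled edges without checking them. When there are few, we add them all to the spanner. Otherwise we check an edge only after it takes part in a collision. A random subset of the unchecked edges is also kept, so many false collisions imply a true one.

\paragraph{Weights.} Edges that survive many repetitions are expensive but rare. Each edge receives a weight $\kappa$, the average weight is small, and an edge costs about $\sqrt n\,\kappa^2$ probes. Edges of large weight are simply kept. The square arises because a test follows two unverified edges through the same vertex.

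\medskip
For the lower bound, we arrange random bipartite graphs in a ring and hide a sparse set of edges between opposite parts. An algorithm can safely discard one hidden edge only if it can tell that others exist.

\subsection{The number of random bits}
We assume a fully random tape. As far as probes are concerned, $O(\log n)$ random bits suffice by Newman's argument~\cite{New}: there are $2^{O(n^2\log n)}$ inputs, so some list of $n^{O(1)}$ tapes works for all of them. This reduction is not explicit, unlike the short seeds of~\cite{PRVY,ACLP}.

\subsection{Related work}
The closest work is~\cite{ACLP}, which improves on Parter, Rubinfeld, Vakilian and Yodpinyanee~\cite{PRVY}. For general $k$, both build on the Voronoi construction of Lenzen and Levi~\cite{LL}, which is the origin of the exponent $2/3$. Bodwin and Fleischmann~\cite{BF} construct sparse subgraphs after global preprocessing. Our repetitions resemble their method of sampling edges until sampling stops making progress.

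Levi, Ron and Rubinfeld~\cite{LRR} proved an $\Omega(\sqrt n)$ lower bound for sparse spanning subgraphs, and~\cite{PRVY} extended it to $\Omega(\min\{\sqrt n,n^2/m\})$ for spanning subgraphs with $o(m)$ edges. Our lower bound follows their pattern of two distributions with a designated edge. Upper bounds near $\sqrt n$ were obtained for expanders and clusterable graphs~\cite{LRR,LMT,PW}. Detecting overlap through collisions of random walks is a standard tool in property testing~\cite{GR}.

\section{Preliminaries}
The input is a simple undirected graph on $[n]$, where $n$ is known and large. We use the probes of~\cite{PRVY,ACLP}. A \emph{degree probe} returns $\deg(v)$. A \emph{neighbor probe} returns the $j$-th neighbor of $v$. An \emph{adjacency probe} returns the position of $u$ in the list of $v$, if it appears there. The notations $\tO$ and $\tilde\Omega$ hide powers of $\log n$, whose exponents may depend on $\alpha$.

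Let $\ell=\lceil c\log n\rceil$ for a large constant $c$. We use Chernoff's bound in the following form. Consider a sum of independent $[0,1]$-valued variables, and let $\mu=\Omega(\ell)$. Except with probability $e^{-\Omega(\ell)}$, the sum is less than $2\mu$ if its mean is at most $\mu$, and more than $\mu/2$ if its mean is at least $\mu$. All union bounds in Section~\ref{sec:alg} are over polynomially many such events, so their conclusions hold with high probability (w.h.p.).

\section{LCA for constructing $(2k-1)$-spanners}\label{sec:alg}

\begin{theorem}\label{thm:main}
Fix $\alpha\in(0,1]$. There is an LCA that, given $k\ge2$, $K\ge1$ and access to a graph with $n$ vertices and $m$ edges, makes $O(n^{1/2+\alpha}K^2)$ degree and neighbor probes per query. It always constructs a $(2k-1)$-spanner. W.h.p.\ the spanner has at most $m/K+n^{1+1/k}(\log n)^{O(1/\alpha^2)}$ edges.
\end{theorem}

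Taking $K=d/n^{1/k}$, or keeping every edge if $d\le n^{1/k}$, gives the following.

\begin{corollary}\label{cor:main}
Given a bound $d$ on the average degree, an LCA with $O(n^{1/2-2/k+\alpha}d^2)$ probes constructs a $(2k-1)$-spanner that w.h.p.\ has $\tO(n^{1+1/k})$ edges.
\end{corollary}

\paragraph{Parameters.} Put
\[
\eps=\alpha/4,\qquad \gamma=2+\eps,\qquad \lambda=\lceil(2\ell)^{1/\eps}\rceil\ge16\ell^4 .
\]
We may assume that $K\le n$. We may also assume that $k\le\lfloor\alpha\log n/(C\log\lambda)\rfloor$ for a large absolute constant $C$. Indeed, lowering $k$ to this value improves the stretch and leaves $n^{1/k}\le\lambda^{2C/\alpha}$. Let $\rho$ be the least integer with $\rho^k>n$, so that $\rho\le2n^{1/k}$. Let $K^*$ be the least power of $\lambda$ that is at least $K\lambda^k$. There are at most $\ell$ powers of $\lambda$ in $[1,\lambda K^*]$, and $k\le\ell$.

We first describe the algorithm globally.

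\subsection{The stages}
The algorithm defines sets $E=E_0\supseteq E_1\supseteq\dots\supseteq E_k$. It gives each edge \emph{weights}
\[
1=\kappa_0(e)=\kappa_1(e)\le\kappa_2(e)\le\dots\le\kappa_k(e),
\]
which are powers of $\lambda$. Stage $i$ computes $E_i$ and $\kappa_i$, and is carried out by \emph{processes} located at vertices.

A process $P$ at $v$ has \emph{pools} $X_0(P)\supseteq X_1(P)\supseteq\cdots$, which are sets of edges at $v$. It also has \emph{blocks} $B_0(P),B_1(P),\dots$, which are sequences of edges at $v$. The terms of a block are its \emph{entries}, and different entries may hold the same edge. The process executes rounds $0,1,\dots$. It may \emph{stall} in some round, which is then its last. If round $a$ is executed, the entries of $B_a(P)$ that lie in $X_a(P)$ are its \emph{references}. The references of the round in which $P$ stalls are the \emph{children} of $P$.

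\paragraph{Stages $0$ and $1$.} Each vertex is regarded as a stalled process of stage $0$. In stage $1$, each vertex $v$ has one process, of weight $\kappa=1$. Its pool $X_0$ contains all edges at $v$, and its only block consists of the first $\min\{\rho,\deg(v)\}$ of them. It executes only round $0$, and stalls if $\deg(v)\ge\rho$. The set $E_1$ consists of the edges whose endpoints both have degree at least $\rho$.

\paragraph{Stage $i\ge2$.} For every non-isolated vertex $v$ and every pair $1\le\kappa'\le\kappa\le K^*$ of powers of $\lambda$, there is a process $P$ of weight $\kappa$. For this process put
\begin{gather*}
D=\kappa/\kappa',\qquad w(f)=\min\{\kappa_{i-1}(f),\kappa\},\\
X_{-1}=\{f\in E_{i-2}: v\in f,\ \kappa_{i-2}(f)=\kappa'\},\qquad
X_0=\{f\in X_{-1}\cap E_{i-1}:\kappa_{i-1}(f)=\kappa\}.
\end{gather*}

\begin{framed}
\noindent\textbf{Algorithm 1: a process of stage $i\ge2$.} All samples are independent uniform edges at $v$.
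\begin{enumerate}
\item Sample edges until their $w$-values sum to at least $\ell\kappa$. If this takes $s$ samples, put $N=\lceil s/\ell\rceil$. Note that $N\le\kappa$.
\item For each $a\ge0$ with $\kappa\lambda^a\le K^*$, let $B_a$ consist of $\rho N\lambda^{a+2}$ samples.
\item For these values of $a$ in increasing order, execute round $a$:
\begin{enumerate}
\item Apply the test of Section~\ref{sec:test} to each edge of $X_a$. Let $X_{a+1}$ consist of the edges of $X_a$ that it does not \emph{cover}.
\item Draw a \emph{control sample} of $\ell N\lambda^{a+1}$ edges. If at least $\ell$ of them lie in $X_{a+1}$, stall.
\end{enumerate}
\end{enumerate}
\end{framed}

An edge $e\in E_{i-1}$ lies in $X_0(P)$ for exactly one stage-$i$ process $P$ at each endpoint. For each of these two processes, take the first $a$ such that it covers $e$ in round $a$, or stalls in round $a$, or $\kappa\lambda^a>K^*$. Let $a(e)$ be the larger of the two values, and set
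\[
\kappa_i(e)=\kappa_{i-1}(e)\,\lambda^{a(e)} .
\]
The edge is \emph{abandoned} if $\kappa_i(e)>K^*$. It belongs to $E_i$ if it is not abandoned and neither process covers it. For $e\notin E_{i-1}$, set $\kappa_i(e)=\kappa_{i-1}(e)$.

Let $f=\{v,u\}\in X_{-1}(P)$, where $P$ is a process of stage $i\ge2$ at $v$. We write $\nu(f)$ for the stage-$(i-1)$ process at $u$ whose pool $X_0$ contains $f$. If $P$ belongs to stage $1$, we put $\nu(f)=u$. The process $P$ will always be clear from the context. If $f\in X_0(P)$, then $\nu(f)$ has stalled, and for $i\ge2$ it did so in a round $b$ with $\lambda^b\le D$.

\subsection{The test}\label{sec:test}
For each stage $i\ge2$ and each round number $a<\ell$, we make the following fresh independent choices.
\begin{itemize}
\item We choose \emph{markings} $\omega_r,\omega'_r$ for $1\le r\le\ell^3$. A marking gives a uniform number in $[0,1]$ to every entry of every earlier stage. An entry is \emph{$q$-marked} if its number is at most $q$.
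\item Each entry of a block $B_b$ of stage $i-1$ gets a \emph{child coin}, with heads probability $\lambda^{-b}$.
\item Each entry of a block $B_a$ of stage $i$ gets coins numbered $-1,0,\dots,a$. Coin $-1$ has heads probability $1/(D\lambda^a)$, and coin $b\ge0$ has heads probability $\lambda^{b-a}$.
\end{itemize}

\begin{definition}[Signature]
Let $\omega$ be a marking. For a vertex $u$, put $\Sig_\omega(u)=\{u\}$. Now let $P$ be a process of a positive stage that stalls in round $b$. If $\lambda^b\le\sqrt\rho$, consider all entries of $B_b(P)$ that lie in $X_0(P)$. Otherwise consider only the children of $P$. Then $\Sig_\omega(P)$ is the union of $\Sig_\omega(\nu(f))$ over the considered entries $f$ that are $\rho^{-1/2}$-marked by $\omega$.
\end{definition}

\begin{framed}
\noindent\textbf{Algorithm 2: the test of $e\in X_a(P)$ in round $a$.}
\begin{enumerate}
\item If $D\le\sqrt\rho$, let $Z$ consist of the entries of $B_a(P)$ in $X_{-1}(P)$. For $f\in X_{-1}(P)$, let $Y_f$ consist of those entries of the blocks $B_b(\nu(f))$, $\lambda^b\le D$, that lie in $X_0(\nu(f))$.
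\item If $D>\sqrt\rho$, let $Z$ consist of the entries of $B_a(P)$ in $X_0(P)$. For $f\in X_0(P)$, let $Y_f$ consist of the children of $\nu(f)$.
\item Entries $y\in Y_e$ and $z\in Z$ \emph{collide} if, for some $r$ and some $y'\in Y_z$ that is $\rho^{-1}$-marked by $\omega'_r$,
\[
\Sig_{\omega_r}(\nu(y))\cap\Sig_{\omega'_r}(\nu(y'))\neq\emptyset .
\]
\item An entry $y\in Y_e$ is \emph{valid} if it is a child of $\nu(e)$ or its child coin shows heads. An entry $z\in Z$ is \emph{valid} if, for some $-1\le b\le a$, it lies in $X_b(P)$ and its coin $b$ shows heads.
\item The edge $e$ is \emph{covered} if a valid $y$ collides with a valid $z$.
\end{enumerate}
\end{framed}

In both cases every reference of round $a$ is a valid member of $Z$. Also, for $f\in X_0(P)$, the set $Y_f$ contains all children of $\nu(f)$.

\subsection{The edge set and the stretch}
The spanner $H$ consists of the following edges.
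\begin{enumerate}
\item[(H1)] All references, and all valid entries $z$ of executed rounds.
\item[(H2)] Every entry that lies in the pool $X_0$ of its process and has a child coin showing heads.
\item[(H3)] Every entry of a block $B_b(P)$ with $\lambda^b\le\sqrt\rho$ that lies in $X_0(P)$ and is $\rho^{-1/2}$-marked by some marking.
\item[(H4)] All abandoned edges and all edges of $E_k$.
\end{enumerate}

\begin{claim}\label{clm:stretch}
For every outcome of the random choices, $H$ is a $(2k-1)$-spanner.
\end{claim}
\begin{proof}
An edge outside $E_1$ is a reference of stage $1$. Any other edge $e=\{v,u\}$ outside $H$ is covered in some stage $i\le k$, say at $v$, by entries $y,z,y'$. These three edges lie in $H$ by (H1)--(H3). Every entry followed in a signature lies in $H$ by (H1) or (H3). Hence $u$ reaches the common vertex of the two signatures through $y$ in $i-1$ steps of $H$. The vertex $v$ reaches it through $z$ and $y'$ in $i$ steps.
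\end{proof}

\subsection{Sparsity}
For a process at $v$, write $\pi(X)=|X|/\deg(v)$, and let $\bar w$ be the average of $w$ over all edges at $v$.

\begin{claim}\label{clm:sample}
W.h.p.\ the following hold for every process of stage at least $2$.
\begin{enumerate}
\item[(a)] $\kappa/(2\bar w)\le N\le3\kappa/\bar w$.
\item[(b)] $\pi(X_{-1})\le3D/N$. Also $\pi(X_a)\le3/(N\lambda^a)$ if $a=0$ or round $a-1$ is executed without stalling.
\item[(c)] If the process stalls in round $a$, then $\pi(X_{a+1})\ge1/(2N\lambda^{a+1})$.
\item[(d)] Let $S$ consist of the entries of $B_a$ that are $q$-marked by one marking, where $q\in\{\rho^{-1},\rho^{-1/2}\}$. Alternatively, let $S=B_a$ and $q=1$, or let $S$ be the control sample of round $a$ and $q=\rho^{-1}$. Then $\sum_{f\in S}w(f)=O(q\rho\lambda^{a+2}\kappa)$. If round $a$ is executed and $0\le b\le a$, then $O(q\rho\lambda^{a-b+2})$ members of $S$ lie in $X_b$.
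\end{enumerate}
\end{claim}
\begin{proof}
Put $\mu=\kappa/\bar w\ge1$. Chernoff's bound for the variables $w(f)/\kappa$ gives $\ell\mu/2<s\le\lceil2\ell\mu\rceil$ in the first step of Algorithm~1. This proves (a). Since $w\ge\kappa'$ on $X_{-1}$ and $w=\kappa$ on $X_0$, Markov's inequality gives (b) for these two pools.

The control sample of round $a$ is independent of $X_{a+1}$. So w.h.p.\ the process stalls if $\pi(X_{a+1})>2/(N\lambda^{a+1})$, and does not stall if $\pi(X_{a+1})<1/(2N\lambda^{a+1})$. This proves (b) and (c).

For (d), condition on the earlier stages, on $N$, and on the rounds before $a$. The samples and marks that define $S$ are still independent. By (a) and (b), the stated bounds hold in expectation. Chernoff's bound applies because $q\rho\lambda^2\ge\ell$.
\end{proof}

A \emph{cluster} of a stalled process $P$ of stage $j\ge1$ is a set $T(P)$ such that
\[
|T(P)|=\rho^j\qquad\text{and}\qquad T(P)\subseteq\bigcup_{f\text{ a child of }P}T(\nu(f)),
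\]
where $T(u)=\{u\}$ in stage $0$. When a cluster exists, we fix the lexicographically first one. Clusters are used only in the analysis.

\begin{claim}\label{clm:birthday}
Let $P$ belong to stage $i\ge2$. Condition on the earlier stages, on the rounds before $a$, and on $B_a(P)$. Suppose that all stalled processes of earlier stages have clusters. Let $e\in X_a(P)$, and suppose that at least half of $T(\nu(e))$ lies in the union of the sets $T(\nu(z))$ over the references $z$ of round $a$. Then $e$ is covered with probability at least $1-e^{-\ell/2}$.
\end{claim}
\begin{proof}
Put $h=i-1$, and let $I$ be the intersection of $T(\nu(e))$ with this union. Thus $|I|\ge\rho^h/2$. For each $x\in I$, fix two chains of processes
\[
\nu(e)=L_h(x),L_{h-1}(x),\dots,L_0(x)=x
\quad\text{and}\quad
R_h(x),R_{h-1}(x),\dots,R_0(x)=x .
\]
Here $R_h(x)=\nu(z)$ for some reference $z$, each process is reached from the previous one through a child, and all their clusters contain $x$.

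Fix $r$. Call $x$ \emph{open} if all of the following hold:
\begin{itemize}
\item the last $h-1$ entries of the left chain are $\rho^{-1/2}$-marked by $\omega_r$;
\item the first entry of the right chain is $\rho^{-1}$-marked by $\omega'_r$;
\item the last $h-1$ entries of the right chain are $\rho^{-1/2}$-marked by $\omega'_r$.
\end{itemize}
This has probability $\rho^{-h}$. An open vertex gives a collision between a child of $\nu(e)$ and a reference, so it covers $e$. The number $A$ of open vertices satisfies $\mathbb E A\ge1/2$.

Fix $x$. For $x'\in I$, let $j$ be the least index with $L_j(x)=L_j(x')$. Let $j'$ be the least index below $h$ with $R_{j'}(x)=R_{j'}(x')$, or $j'=h$ if there is none. At most $\rho^{\min\{j,j'\}}$ vertices $x'$ have a given pair $(j,j')$. Indeed, they lie in $T(L_j(x))$, and also in $T(R_{j'}(x))$ if $j'<h$.

The last $j$ entries of the left chain of $x'$ are not on the left chain of $x$. The same holds for the last $j'$ entries on the right. Therefore
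\[
\Pr[x'\text{ open}\mid x\text{ open}]
\le\rho^{-(j-\mathbf 1_{j=h})/2}\,\rho^{-(j'+\mathbf 1_{j'=h})/2}
\le\rho^{-\min\{j,j'\}} .
\]
Summing over $x'$ gives $\mathbb E[A\mid x\text{ open}]\le(h+1)^2\le k^2$. Hence
\[
\Pr[A>0]\ge\frac{(\mathbb EA)^2}{\mathbb EA^2}\ge\frac1{2k^2}.
\]
The $\ell^3$ values of $r$ give independent trials, and $k\le\ell$.
\end{proof}

\begin{claim}\label{clm:cluster}
W.h.p.\ every stalled process has a cluster. In that case $E_k=\emptyset$.
\end{claim}
\begin{proof}
The first statement holds in stage $1$ because $G$ is simple. We continue by induction. Expose the entries of $B_a(P)$ one at a time. Call an edge $f\in X_a(P)$ \emph{fresh} if less than half of $T(\nu(f))$ lies in the union of the sets $T(\nu(z))$ over the references $z$ exposed so far. A fresh entry enlarges this union by at least $\rho^{i-1}/2$.

Suppose that $P$ stalls in round $a$. By Claim~\ref{clm:birthday}, w.h.p.\ every edge of $X_{a+1}$ is fresh at the end, and hence throughout. By Claim~\ref{clm:sample}(c), the fraction of fresh edges at $v$ is then always at least $\theta=1/(2N\lambda^{a+1})$. The probability that this fraction stays at least $\theta$ while fewer than $2\rho$ entries are fresh is at most
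\[
\Pr[{\rm Bin}(|B_a|,\theta)<2\rho]=e^{-\Omega(\rho\lambda)},
\]
since the mean is $\rho\lambda/2$. So w.h.p.\ the union has at least $\rho^i$ vertices. Since $\rho^k>n$, no process of stage $k$ stalls, and $E_k=\emptyset$.
\end{proof}

\begin{claim}\label{clm:size}
W.h.p.\ $|H|\le m/K+n\rho\lambda^2\ell^{O(1)}$.
\end{claim}
\begin{proof}
At each vertex, (H1)--(H3) give $\ell^{O(1)}$ sets of entries. Stage $1$ contributes at most $\rho$ edges. In later stages each set is contained in one specified by a block $B_a$, a pool, and a coin or mark. By Claim~\ref{clm:sample}(b), the expected size of the latter is at most $\rho N\lambda^{a+2}$ times one of
\[
\frac{3D}{N}\cdot\frac1{D\lambda^a},\qquad
\frac3{N\lambda^b}\cdot\lambda^{b-a},\qquad
\frac3N\cdot\lambda^{-a},\qquad
\frac3N\cdot\rho^{-1/2}\quad(\text{where }\lambda^a\le\sqrt\rho).
\]
Each product is at most $3\rho\lambda^2$. Chernoff's bound applies as in Claim~\ref{clm:sample}(d).

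It remains to count abandoned edges. If $e\in E_{i-1}$, then $e\in X_{a(e)}(P)$ for a process $P$ that did not stall before round $a(e)$. For every such pool at $v$, Claim~\ref{clm:sample} gives
\[
\kappa\lambda^a|X_a|\le\frac{3\kappa\deg(v)}N\le6\sum_{f\ni v}\kappa_{i-1}(f).
\]
There are at most $\ell^3$ triples $(\kappa',\kappa,a)$, so
\[
\sum_e\kappa_i(e)\le(1+12\ell^3)\sum_e\kappa_{i-1}(e)\le\lambda\sum_e\kappa_{i-1}(e).
\]
Thus at most $\lambda^km/K^*\le m/K$ edges are abandoned. Finally, $E_k=\emptyset$ by Claim~\ref{clm:cluster}.
\end{proof}

\subsection{The local implementation}
The LCA evaluates the definitions above recursively. Marks, coins and the positions of samples are read from the tape without probes. Finding the edge held by an entry takes $O(1)$ probes.

A test first computes all colliding pairs. It then runs the following \emph{search}. Take a colliding pair $(y,z)$ in which neither entry is known to be invalid. If there is no such pair, the edge is not covered. Otherwise decide whether $y$ is valid. If it is, then for $b=-1,0,\dots,a$ in turn:
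\begin{enumerate}
\item check whether $z\in X_b(P)$, and if not, declare $z$ invalid and move to the next pair;
\item look at coin $b$ of $z$, and if it shows heads, report that the edge is covered.
\end{enumerate}
For $b\ge0$, checking whether an edge of $X_b(P)$ lies in $X_{b+1}(P)$ is a recursive test of round $b$.

\begin{claim}\label{clm:search}
W.h.p.\ every search of round $a$ examines at most $\ell D^2\lambda^a$ pairs, and directly calls at most $\ell\lambda^{a-b}$ tests of round $b$ for each $0\le b<a$.
\end{claim}
\begin{proof}
Condition on all random choices except the coins of this stage and round. This fixes the colliding pairs and the pools $X_{-1},\dots,X_a$.

When a pair is taken, the coins of $z$ have not been inspected. Moreover, either $y$ is known to be valid or its child coin has not been inspected. That coin has heads probability at least $1/D$. So each pair ends the search with conditional probability at least $1/(D^2\lambda^a)$.

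Each call to a test of round $b$ follows the inspection of a new coin, which would have ended the search with probability $\lambda^{b-a}$. Hence each bound fails with probability at most $e^{-\ell}$.
\end{proof}

From now on, assume the conclusions of Claims~\ref{clm:sample} and~\ref{clm:search}. Assume also that each block of stage $1$ has $O(q\rho+\ell)$ $q$-marked entries in each marking, for $q\in\{\rho^{-1},\rho^{-1/2}\}$. This holds w.h.p.

We write $x\lesssim y$ if $x\le\lambda^{O(1)}y$, with an absolute constant in the exponent. Put $U_i=(\Lambda\sqrt\rho)^i$, where $\Lambda=\lambda^{C_0}$ and $C_0$ is a large absolute constant. No exponent hidden in $\lesssim$ will depend on $C_0$ or on $i$.

\begin{claim}\label{clm:cost}
The following hold for $0\le i\le k$, the last one for $i\ge1$.
\begin{enumerate}
\item[$(A_i)$] Let $f$ be an edge and let $x\le K^*$ be a power of $\lambda$. With $U_i\min\{\kappa_i(f),x\}^\gamma$ probes we can either learn that $\kappa_i(f)>x$, or learn $\kappa_j(f)$ and whether $f\in E_j$ for all $j\le i$.
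\item[$(B_i)$] For $f\in E_i$, a signature of its stage-$i$ process at either endpoint can be computed with $U_i\kappa_i(f)^\gamma$ probes.
\item[$(C_i)$] Let $P$ be a stage-$i$ process of weight $\kappa$. With $U_i\kappa^\gamma\lambda^{(1+\eps)a}$ probes we can simulate its rounds up to $a$, that is, learn in which of them, if any, it stalls or covers a given edge of $X_0(P)$.
\end{enumerate}
\end{claim}
\begin{proof}
For $i\le1$ these tasks need only degree probes and the marked entries of one block. Let $i\ge2$, and assume the claim for smaller indices.

\paragraph{Processing a sample.} Consider a process of stage $j\le i$ and weight $\kappa$, and let $S$, $q$ and $a$ be as in Claim~\ref{clm:sample}(d). Apply $(A_{j-1})$ with $x=\kappa$ to each $f\in S$. If $f\in X_0$, apply $(B_{j-1})$ to compute a signature of $\nu(f)$. Together these cost $O(U_{j-1}\kappa^{\gamma-1}w(f))$. So finding the members of $S$ in $X_0$, with their signatures, costs
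\begin{equation}\label{eq:list}
\lesssim q\rho\lambda^aU_{j-1}\kappa^\gamma .
\end{equation}
This also pays for computing $N$, whose samples have total $w$-value at most $(\ell+1)\kappa$. Suppose that round $a$ is executed and a test of round $b$ costs at most $t_b$. Then finding the members of $S$ in $X_a$ costs a further
\begin{equation}\label{eq:sift}
\lesssim q\rho\sum_{b<a}\lambda^{a-b}t_b .
\end{equation}
Both bounds also hold in stage $1$.

Now fix a process $P$ of stage $i$, and put
\[
\Phi=\sqrt\rho\,U_{i-1}\kappa^\gamma,\qquad
\Psi=U_{i-1}(\kappa')^\gamma D^{1+\eps}=\frac{\Phi}{\sqrt\rho\,D}.
\]
Note that $\rho U_{i-2}\kappa^\gamma\le\Phi$. Let $f\in X_{-1}(P)$. To decide whether $f\in X_0(P)$, we simulate its two processes of stage $i-1$. Only the rounds $b$ with $\kappa'\lambda^b\le w(f)$ are needed. By $(C_{i-1})$ the cost is at most
\begin{equation}\label{eq:check}
2U_{i-1}(\kappa')^\gamma\bigl(w(f)/\kappa'\bigr)^{1+\eps}\le2\Psi\,w(f)/\kappa .
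\end{equation}
Similarly, deciding whether $y\in Y_e$ is a child of $\nu(e)$ costs at most $\Psi$.

\paragraph{A test of round $a$.} We show that it costs $\lesssim\lambda^a\Phi$, apart from recursive tests of earlier rounds of $P$. First find the entries of $B_a(P)$ in $X_{-1}(P)$, using $(A_{i-2})$ with $x=\kappa'$. This also identifies their processes $\nu(\cdot)$, and we do the same for $e$. Each entry $f$ costs $O(U_{i-2}\kappa^{\gamma-1}w(f))$, so the total is $\lesssim\rho\lambda^aU_{i-2}\kappa^\gamma\le\lambda^a\Phi$.

\emph{First case: $D\le\sqrt\rho$.} Since $w\ge\kappa'$ on $Z$, we have $|Z|\lesssim\rho\lambda^aD$. Apply~\eqref{eq:list} in stage $i-1$, with $q=1$ for $Y_e$ and with $q=1/\rho$ for each $Y_z$. All colliding pairs are found at cost
\[
\lesssim(\rho+|Z|)\,D\,U_{i-2}(\kappa')^\gamma
\lesssim\lambda^a\rho\,U_{i-2}D^2(\kappa')^\gamma\le\lambda^a\Phi .
\]
For each pair examined by the search, checking $y$ and checking whether $z\in X_0(P)$ cost at most $3\Psi$. By Claim~\ref{clm:search} the total is $\lesssim D^2\lambda^a\Psi\le\lambda^a\Phi$.

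\emph{Second case: $D>\sqrt\rho$.} By~\eqref{eq:check} and Claim~\ref{clm:sample}(d), finding $Z$ costs $\lesssim\rho\lambda^a\Psi$, and $|Z|\lesssim\rho\lambda^a$. Apply~\eqref{eq:list} and~\eqref{eq:sift} in stage $i-1$, using $(C_{i-1})$ to find the stalling rounds and to bound the tests. The set $Y_e$ and its signatures cost $\lesssim\rho\Psi$. The $\rho^{-1}$-marked part of each $Y_z$ and its signatures cost $\lesssim\Psi$. The total is $\lesssim\rho\lambda^a\Psi\le\lambda^a\Phi$. In the search, every $y$ is already known to be valid and every $z$ is known to lie in $X_0(P)$.

By Claim~\ref{clm:search}, there is therefore a $\Phi'\lesssim\Phi$ such that the test costs satisfy
\[
t_a\le\lambda^a\Phi'+\ell\sum_{b<a}\lambda^{a-b}t_b .
\]
By induction on $a$,
\[
t_a\le\lambda^a(1+\ell)^a\Phi'\lesssim\lambda^{(1+\eps)a}\Phi .
\]

\paragraph{Completing the induction.} The control sample of round $a$ is processed by~\eqref{eq:list} and~\eqref{eq:sift} with $q=1/\rho$, followed by $O(\lambda^2)$ tests of round $a$. So the task in $(C_i)$ costs $\lesssim\lambda^{(1+\eps)a}\Phi$.

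For $(A_i)$, first apply $(A_{i-1})$. If $f\in E_{i-1}$, simulate each of its two processes until it covers $f$, or stalls, or $\kappa\lambda^a$ exceeds $x$. Every simulated round has $\kappa\lambda^a\le\min\{\kappa_i(f),x\}$. The cost is thus $\lesssim\sqrt\rho\,U_{i-1}\min\{\kappa_i(f),x\}^\gamma$.

For $(B_i)$, the same simulation finds the process and its stalling round $a$, and $\kappa\lambda^a\le\kappa_i(f)$. If $\lambda^a\le\sqrt\rho$, then~\eqref{eq:list} with $q=\rho^{-1/2}$ gives the signature at cost $\lesssim\lambda^a\Phi$. Otherwise~\eqref{eq:sift} adds $\lesssim\sqrt\rho\,\lambda^{(1+\eps)a}\Phi\le\lambda^{\gamma a}\Phi$. In both cases the cost is $\lesssim\sqrt\rho\,U_{i-1}\kappa_i(f)^\gamma$.

Since $U_i=\Lambda\sqrt\rho\,U_{i-1}$, a large enough $C_0$ absorbs the hidden factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On query $e$, apply $(A_k)$ with $x=K^*$ to check (H4). Then consider the $\ell^{O(1)}$ processes at the endpoints of $e$. For each of them, use Claim~\ref{clm:cost} to find the executed rounds and the pools that contain $e$. Read all its blocks, which have total length $\lesssim\rho K^*\le U_kK^*$. The marks and coins of the entries that hold $e$ now determine (H1)--(H3). The number of probes is
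\[
\lesssim U_k(K^*)^\gamma\le\lambda^{O(k)}\sqrt n\,K^{2+\eps}.
\]
This is at most $n^{1/2+\alpha}K^2$, by our assumptions on $k$ and $K$.

If a query would exceed this budget, the LCA stops and answers YES. The constructed subgraph therefore always contains $H$, and equals $H$ w.h.p. Claims~\ref{clm:stretch} and~\ref{clm:size} complete the proof.
\end{proof}

\section{A lower bound}

\begin{theorem}\label{thm:lb}
Let $K_0$ be a large constant, let $K_0\le K\le\Delta\le\sqrt n$, and let $1\le t\le n^{1/10}$ be an integer. Suppose that, on every $n$-vertex graph of maximum degree at most $\Delta$, an LCA constructs a $t$-spanner with at most $n\Delta/K$ edges with probability at least $2/3$. Then, even with adjacency probes, its probe complexity is
\[
\Omega\left(\min\left\{\sqrt{nK/t^3},\ \frac n{t\Delta}\right\}\right).
\]
\end{theorem}

Taking $K=\Delta/\tO(n^{1/k})$ gives the lower bound stated in the abstract.

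\subsection{The two distributions}
We may assume that $\Delta$ is even. Let $h\in\{t+1,t+2\}$ be odd, and put $L=2h$, $s=\lfloor n/(5L)\rfloor$ and $M=s\Delta$. Take $hs$ \emph{even} vertices and $hs$ \emph{odd} vertices. Distribute them uniformly into parts of size $s$ indexed by $\mathbb Z_L$, respecting parity. The parity of a vertex is public. The index of its part, called its \emph{label}, is hidden.

Each vertex has $\Delta$ ports. We pair the ports uniformly at random, subject to prescribed numbers of pairs between parts. Pairs between parts $x$ and $x+h$ are \emph{chords}. All other pairs join consecutive parts.
\begin{itemize}
\item In $\mathcal D_1$, every two opposite parts are joined by $r$ chords, and every two consecutive parts by $(M-r)/2$ pairs. Here $r=2\lceil500M/K\rceil$. The \emph{designated pair} is a uniformly random chord. By symmetry we may assume that it joins parts $0$ and $h$.
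\item In $\mathcal D_0$, the designated pair is the only chord, and it joins parts $0$ and $h$. For $0\le x<h$, parts $x$ and $x+1$ are joined by $M/2-(-1)^x$ pairs. The other consecutive parts are joined by $M/2$ pairs.
\end{itemize}
Two given vertices are joined by six or more pairs with probability at most $(2\Delta/s)^6=o(n^{-2})$. So with probability $1-o(1)$, all multiplicities are at most five.

In that case we form a simple graph by replacing each vertex $v$ with copies $(v,j)$, $j\in\mathbb Z_5$. Let $p_0,p_1,\dots$ be the pairs between an even vertex $u$ and an odd vertex $v$. The pair $p_i$ gives the five edges $\{(u,j),(v,j+i)\}$, with the same port numbers. We add isolated vertices to reach $n$ vertices.

A \emph{port probe} returns the partner of a port in the underlying pairing.

\begin{claim}\label{clm:couple}
Consider an algorithm that is given the designated pair and makes $1\le Q\le s/\Delta$ port probes. Its views under $\mathcal D_0$ and $\mathcal D_1$ have total variation distance $O(Q^2L^2/(sK))$.
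\end{claim}
\begin{proof}
We may assume that the algorithm is deterministic. We expose the input lazily, in at most $2Q$ steps. When the algorithm names a vertex not seen before, a \emph{root step} draws its label. A probe to an unexposed port with label $x$ is a \emph{port step}. It first draws a shift $\delta\in\{1,-1,h\}$, with probability proportional to the number of unexposed pairs between parts $x$ and $x+\delta$. It then draws a uniform unexposed port of part $x+\delta$. There are $M-O(Q)$ such ports. If the chosen port belongs to a new vertex, then the vertex is uniform among the unseen vertices of that parity, and the port number is uniform.

In either distribution, the first draw of a step can be made as follows, for some $\eta=O(1/K)$. With probability $\eta$ the step is \emph{noisy} and uses a residual distribution. Otherwise a root label is uniform in its parity class, and a shift is uniform in $\{1,-1\}$. This is possible because $r/M=O(1/K)$ and $Q/s\le1/K$.

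Define an \emph{ideal} experiment, with the same initial labels $0$ and $h$, in which no step is noisy. In a port step, each unexposed port of a seen vertex with label $x+\delta$ is returned with probability exactly $1/M$. Otherwise a new vertex is returned. It suffices to couple each real experiment with the ideal one.

Give each step an independent noise coin and an independent uniform sign $\sigma$. While the views agree, a real step that is not noisy proceeds as follows. A root step copies the ideal label. A port step copies the ideal shift $\delta$ if the probed vertex has the same label in both experiments, and otherwise uses $\sigma$. In every port step, the answers are then coupled optimally given the shifts. Each ideal step has its prescribed distribution given all noise coins and signs. Hence the ideal run is independent of them.

The \emph{ancestry} of a step is the sequence of steps that leads to it in the discovery forest of the ideal run, ending with the step itself. Call a step \emph{suspect} if its ancestry contains a noisy step after which every interval of the ancestry satisfies $|\sum(\sigma-\delta)|<L$.

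Suppose that the views agree so far, and that a step leads to different parts in the two experiments. Then the step is suspect. Indeed, its ancestry contains a noisy step. After the last one, the difference between the two labels is even and never vanishes modulo $L$, and each step changes it by $\sigma-\delta\in\{0,2,-2\}$.

Given the ideal run, an interval of length $C'L^2$ satisfies $|\sum(\sigma-\delta)|<L$ with probability at most $1/2$, for a large constant $C'$. Disjoint intervals are independent. So each step is suspect with probability at most
\[
\eta\sum_{j\ge0}2^{-\lfloor j/(C'L^2)\rfloor}=O(\eta L^2).
\]

At a suspect step the answers differ with probability $O(Q/s)$, since this bounds the probability of returning a seen vertex. At any other step they differ with probability $O\bigl(b/s+(Q/s)(Q/M)\bigr)$, where $b$ is the number of earlier suspect steps. The first term accounts for vertices whose labels disagree. The second accounts for the difference between $M$ and $M-O(Q)$. Summing over all steps and taking expectations gives $O(Q^2L^2/(sK))$, because $Q/M\le1/K$.
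\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}
Query the LCA on the five edges that come from the designated pair, and let $Q$ bound the total number of probes. Under $\mathcal D_0$, every $t$-spanner contains one of these edges, since a path between parts $0$ and $h$ that avoids chords has length at least $h>t$. Under $\mathcal D_1$, there are $hr\ge50n\Delta/K$ chords. So a subgraph with at most $n\Delta/K$ edges uses at most a $1/50$ fraction of them. The probability of receiving at least one YES therefore differs by at least $1/3-1/50-o(1)$ between the two distributions.

We may assume that $Q\le s/\Delta$. Simulate these queries with port probes. Treat every exposed pair as having no parallel pair, and answer adjacency probes from the exposed pairs alone. The simulation errs only if two vertices are joined by a further unexposed pair at the moment when a pair between them is exposed or their adjacency is probed. Given all labels and exposed pairs, this has probability at most $\Delta^2/(M-O(Q))=O(\Delta/s)$ each time. By Claim~\ref{clm:couple},
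\[
\frac{Q\Delta}s+\frac{Q^2L^2}{sK}=\Omega(1).
\]
The theorem follows, since $L=\Theta(t)$ and $s=\Theta(n/t)$. \qed

\end{document}
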